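\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}

\title{Quasisymmetry of carpets without self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
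We consider carpets built on square grids from an arbitrary sequence of
deletion patterns, with no bound on the subdivision parameters. If such
a carpet has area zero and its peripheral circles are uniformly
relatively separated uniform quasicircles, then every quasisymmetry
onto another carpet of this kind is a symmetry of the square. No
porosity is required, and the Hausdorff dimension may be two. This
extends the theorem of Wang and Wen for one repeated pattern, and it
classifies all Mackay--Tyson--Wildrick carpets of area zero. The area
hypothesis cannot be dropped. We construct two non-isometric
Mackay--Tyson--Wildrick carpets of positive area with continuum many
quasisymmetries between them.
\end{abstract}

\section{Introduction}

A self-similar carpet carries contractions, and it has holes of
comparable size near every point at every scale. Rigidity proofs for
square carpets use both properties. If the deletion pattern changes
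from one generation to the next and the grids become arbitrarily fine,
both can be lost. Only the translations between cells of the same
generation remain. Do these still force a quasisymmetry to be an
isometry?

For holes of uniform geometry we show that they do whenever the carpet
has area zero, and that they need not when the area is positive.

\subsection{The class of carpets and the main theorems}

Write $Q=[0,1]^2$, $U=\intr Q$ and $O=\partial Q$, and let $D_4$ be the
symmetry group of $Q$. A \emph{pattern} is a pair $(n,D)$, with $n\ge3$
and $D\subsetneq\{0,\dots,n-1\}^2$, that satisfies the two conditions of
Wang and Wen~\cite{WW}. First, $D$ contains all digits of the first and
last rows and columns. Second, the components of
$U\setminus\bigcup_{d\in D}(Q+d)/n$, called the holes of the pattern,
are Jordan domains with pairwise disjoint closures.

Let $(n_k,D_k)_{k\ge1}$ be any sequence of patterns. Put $s_0=1$ and
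$s_k=(n_1\cdots n_k)^{-1}$. A \emph{$k$-cell} is a closed square of the
grid $s_k\Z^2$. The $k$-cells $s_kQ+\sum_{j\le k}s_jd_j$ with
$d_j\in D_j$ are \emph{retained}, and $Q_k$ is their union. We call
$K=\bigcap_kQ_k$ a \emph{grid carpet}. Its area is
$\prod_k|D_k|/n_k^2$. Its \emph{holes} are its bounded complementary
components, and its peripheral circles are $O$ and the boundaries of
the holes. Our geometric hypothesis is that of Bonk~\cite{Bonk}:
\begin{equation}\tag{U}\label{U}
\begin{gathered}
\text{the peripheral circles are uniform quasicircles, and for some }\kappa>0\\
\dist(J,J')\ge\kappa\min\{\diam J,\diam J'\}\ \text{ for any two of them.}
\end{gathered}
\end{equation}
A homeomorphism $f$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a
homeomorphism of $[0,\infty)$, if $|x-y|\le t|x-z|$ implies
$|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|$. The quasisymmetric homeomorphisms
of $X$ onto $Y$ form the set $\QS(X,Y)$.

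\begin{theorem}\label{main}
Let $K$ be a grid carpet of area zero that satisfies \eqref{U}, and let
$K'$ be any grid carpet. Then
\[
\QS(K,K')=\{R|_K:\ R\in D_4,\ R(K)=K'\}.
\]
\end{theorem}

Theorem~\ref{local} gives a local version. For a sequence
$\mathbf n=(n_k)$ of odd integers $n_k\ge3$, let $S_{\mathbf n}$ be the
grid carpet in which each pattern omits only its central cell. These
are the carpets of Mackay, Tyson and Wildrick~\cite{MTW}.

\begin{corollary}\label{cor}
Suppose that the holes of the patterns of $K$ consist of a bounded
number of cells, and that $\sum_k(1-|D_k|/n_k^2)=\infty$. Then the
conclusion of Theorem~\ref{main} holds. In particular, if
$\sum_kn_k^{-2}=\infty$, then the quasisymmetry group of
$S_{\mathbf n}$ is $D_4$, and $S_{\mathbf n}$ is quasisymmetrically
equivalent to $S_{\mathbf n'}$ only when $\mathbf n=\mathbf n'$.
\end{corollary}

\begin{proof}
The area is zero, and the holes have finitely many shapes. A hole
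created at level $k$ has diameter at most $Cs_k$. It lies at distance
at least $s_k$ from $O$ and from the other holes of level at most $k$.
Hence \eqref{U} holds. The side lengths of the holes of $S_{\mathbf n}$
are the numbers $s_k$, and these determine $\mathbf n$.
\end{proof}

For example, $n_k=2\lceil\sqrt k\,\rceil+1$ gives a rigid carpet of
Hausdorff dimension two. Constant sequences give the description of all
quasisymmetries in \cite[Theorem~1.1]{WW}. The condition $n^a=m^b$ in
that theorem then follows by comparing hole diameters, which form
finitely many geometric progressions in each carpet.

One might expect the same rigidity for every sequence of patterns. It
fails already for central holes.

\begin{theorem}\label{flexible}
There are sequences $\mathbf n\ne\mathbf n'$ for which
$\QS(S_{\mathbf n},S_{\mathbf n'})$ contains continuum many maps equal
to the identity on $O$. The two carpets have positive area, satisfy
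\eqref{U} and are not isometric. Their quasisymmetry groups are
uncountable.
\end{theorem}

\subsection{Related work}

For constant $\mathbf n$, the rigidity and classification of
$S_{\mathbf n}$ are due to Bonk and Merenkov \cite{BM13,BM20}. Further
self-similar families were treated by Zeng and Su~\cite{ZS} and by Rao
and Wen~\cite{RW}. The closest work is that of Wang and Wen~\cite{WW},
who handle all constant and all purely periodic sequences of patterns.
Their last section leaves arbitrary sequences and positive area open.
From their paper we take the periodic extension of the carpet, and the
idea of proving linearity on a side from exact identities for
translations in a thin strip.

The proofs in \cite{BM20,WW}, like the one for carpet Julia sets
in~\cite{BLM}, rest on Merenkov's uniqueness and stabilization theorems
for Schottky maps \cite{Mer12,Mer14}. These two theorems assume local
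porosity, so they are not available here. Our replacements use Bonk's
uniformization~\cite{Bonk}, a length--area estimate of the kind
introduced by Schramm~\cite{Sch}, and Ntalampekos's
extension~\cite{Nta} of the rigidity theorem of Bonk, Kleiner and
Merenkov~\cite{BKM}. Rescaling local maps until they become M\"obius is
a method of \cite{BKM,Mer14}. The final step, conformal extension into
all the holes, follows~\cite{BLM}.

A metric carpet with uncountably many quasisymmetries, the double of a
slit carpet, was found by Merenkov~\cite{Mer10}. The carpets of
Theorem~\ref{flexible} are planar and carry the Euclidean metric. We
obtain them by a quantitative form of the classical back-and-forth
argument for countable dense sets.

\subsection{The mechanism of the proof}

We study all local quasiconformal self-maps of the carpet at once. Area
zero gives them a common distortion bound, whatever their dilatation.
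This leads to an alternative. Either some self-map is a strong
contraction, which produces holes of all sizes at one point, or all
self-maps are uniformly Lipschitz along grid lines. Each case yields an
identity theorem, for a different reason.

A similar alternative along the side of a hole shows that local maps
are affine on sides. The identity theorem then shows that they preserve
corners. It follows that a local map is affine on the boundary of each
hole, with linear parts that are conformal in one fixed system of
coordinates. Filling in the holes produces a holomorphic map.

Sections~2--4 prove the identity theorem, and Sections~5--7 prove
Theorem~\ref{main}. Section~8 contains the proof of
Theorem~\ref{flexible} and can be read separately.

\section{Geometry and translations}

Until the end of Section~7, $K$ and $K'$ are grid carpets of area zero
that satisfy \eqref{U}, unless stated otherwise. Primes mark the
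objects attached to $K'$. We work with $\K=K+\Z^2$, and we also call
the integer translates of retained cells retained. Put
\[
\K(x,r)=\K\cap B(x,r)\quad(x\in\K),\qquad
T=\bigcup_ks_k\Z,\qquad \tau_t(z)=z+t.
\]
The hypotheses are preserved when either carpet is moved by an element
of $D_4$.

The holes of level $k$ are the copies of the holes of $(n_k,D_k)$ in
the retained $(k-1)$-cells. Their closures lie in the interiors of
those cells, and their diameters lie between $\sqrt2s_k$ and
$\sqrt2s_{k-1}$. Thus all holes are polygons with pairwise disjoint
closures, and $K$ is a Sierpi\'nski carpet by Whyburn's
theorem~\cite{Why}. We use two standard facts: a Sierpi\'nski carpet is
locally path connected, and the complement of finitely many peripheral
circles in it is connected and dense. Since \eqref{U} includes $O$, the
separation inequality holds for all pairs of holes of $\K$.

\begin{lemma}[Cells]\label{cells}
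\leavevmode
\begin{enumerate}
\item For retained $k$-cells $C$, the sets $\K\cap C$ are translates of
one Sierpi\'nski carpet, with outer peripheral circle $\partial C$.
\item If a $k$-cell meets the closure of a hole $H$ of level at most
$k$, then it is retained or its interior lies in $H$.
\item There is $\kappa_1>0$ such that each retained $k$-cell contains a
ball $B(x,\kappa_1s_k)$ with $x\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (a) is a scaled copy of the grid carpet of
$(n_j,D_j)_{j>k}$. For (b), the interior of an unretained $k$-cell lies
in a hole of level at most $k$, and distinct holes have disjoint
closures. For (c), we may assume that the center of the cell $C$ lies
in a hole $H\subset C$. Take $x\in\partial H$. If $\diam H\le s_k/4$,
then $\dist(x,\partial C)\ge s_k/4$. Otherwise apply \eqref{U} to $O$
and the copies of $H$ in the four corner $k$-cells of $Q$. This gives
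$\dist(x,\partial C)\ge\kappa s_k/4$.
\end{proof}

\begin{definition}
A \emph{local map} from $\K$ to $\K'$ is an orientation-preserving
quasiconformal homeomorphism $g:W\to g(W)$ between open subsets of
$\CC$ such that $g(W\cap\K)=g(W)\cap\K'$. If $\K=\K'$, it is a
\emph{local self-map}. We say that $g$ is \emph{defined on}
$X\subset\K$ if $W$ contains $X$ and every hole whose boundary lies in
$X$.
\end{definition}

A small disc centered on the boundary of a hole meets that hole in a
connected set. Hence a local map sends a connected part of a hole
boundary into a single hole boundary. It sends a whole hole boundary
onto one. In particular, if $g$ is defined on $X$ and $h$ on $g(X)$,
then $hg$ is defined on $X$.

By Lemma~\ref{cells}(a), a translation $\tau_t$ with $t\in s_k\Z^2$ is a
local self-map on $W$ whenever each $k$-cell $C$ meeting $W$ is
retained exactly when $C+t$ is. Call an open horizontal side of a hole
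a \emph{floor} if the hole lies below it. Lemma~\ref{cells}(b) gives the
following fact.
\begin{equation}\label{translate}
\parbox{0.85\textwidth}{If $w,w'$ lie in given compact parts of floors,
$k$ is large, and $w'-w\in s_k\Z^2$, then $\tau_{w'-w}$ is a local
self-map on $B(w,s_k)$.}
\end{equation}
The same holds for sides facing each of the other three directions.

\section{Round uniformization and distortion}

We quote three results.

\begin{proposition}\label{quoted}
Let $X\subset\widehat\CC$ be the complement of a family of open Jordan
domains with pairwise disjoint closures, bounded by uniform
quasicircles.
\begin{enumerate}
\item \cite[Proposition~5.1]{Bonk} Every quasisymmetric embedding
$X\to\widehat\CC$ extends to a quasiconformal homeomorphism of the
sphere, possibly orientation-reversing.
\item \cite[Theorem~1.1]{Bonk} If the domains are uniformly relatively
separated, some quasiconformal homeomorphism of the sphere makes all of
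them round discs.
\item \cite[Theorem~1.1, uniqueness]{Nta} Suppose that the domains are
round discs. If an orientation-preserving quasiconformal homeomorphism
$G$ of the sphere sends them to round discs, and $\bar\partial G=0$
almost everywhere on $X$, then $G$ agrees on $X$ with a M\"obius map.
\end{enumerate}
\end{proposition}

In \cite{Nta} there are at least two discs. With fewer, (c) is
classical.

The holes of $\K$ have bounded diameter. Near each of them the chordal
metric is therefore uniformly comparable to a multiple of the Euclidean
metric, and (b) applies to $\K\cup\{\infty\}$. We obtain an
orientation-preserving quasiconformal, hence quasisymmetric, map
$\beta:\CC\to\CC$ such that the holes of $S=\beta(\K)$ are uniformly
relatively separated round discs. The set $S$ has area zero. We use the
terminology of Section~2 for $S$ as well.

Replacing chords by circular arcs shows that any $x,y\in S$ are joined
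in $S$ by a path of length at most $2|x-y|$. In the same way,
$S\cup\{\infty\}$ meets each round disc of the sphere in a connected
set.

The constants in the next lemma depend only on $\K$ and $\K'$. In
particular, they do not depend on the dilatation of $g$.

\begin{lemma}[Uniform distortion]\label{distortion}
Let $g$ be a local map from $\K$ to $\K'$.
\begin{enumerate}
\item For each $R\ge1$ there is $M>1$ with the following property. If
$g$ is defined on $\K(x,M\rho)$, $y\in\K$ and $|y-x|\le\rho$, then
\[
g(\K(x,M\rho))\supset\K'\bigl(g(x),R|g(y)-g(x)|\bigr).
\]
\item There are $c_0\in(0,1)$ and $\eta$ such that, if $g$ is defined
on $\K(x,r)$, it is $\eta$-quasisymmetric on $\K(x,c_0r)$.
\end{enumerate}
The same statements hold for the round models $S,S'$.
\end{lemma}

\begin{proof}
Both statements survive quasisymmetric changes of the source and target
planes, so we work with $S$ and $S'$.

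(a) Normalize by a similarity so that $g(x)=0$ and $|g(y)|=1$. By
relative separation there is $A>4$ such that, for every $t>0$, at most
one closed hole meets both $\overline B(x,2t)$ and
$\CC\setminus B(x,At)$. For a large integer $N$, put
\[
M=A^{N+1},\qquad t_i=A^i\rho,\qquad
E_i=\{t_i<|z-x|<2t_i\}\quad(0\le i\le N).
\]
If a hole $D$ meets some $E_i$, the connected set
$\partial D\cap B(x,M\rho)$ is mapped into the boundary of a hole $D'$.
Let $\ell(D)$ be the chordal diameter of $D'$. All but at most one of
these holes $D$ have closure in $B(x,M\rho)$, and for those the discs
$D'$ are distinct. Comparison with spherical area gives
$\sum\ell(D)^2\le C$.

For $1\le i\le N$, let $\mathcal D_i$ consist of the holes that meet
$E_i$ but not $E_{i-1}$. These families are disjoint, so one of them
satisfies $\sum_{\mathcal D_i}\ell(D)^2\le C/N$. At most one hole $D_0$
outside $\mathcal D_i$ meets $E_i$. Comparison with the area of
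$B(x,3t_i)$ gives $\sum_{\mathcal D_i}\min\{1,\diam D/t_i\}^2\le C$.
Write $\Gamma_t=\partial B(x,t)$. By the Cauchy--Schwarz inequality,
\[
\frac1{t_i}\int_{t_i}^{2t_i}
\sum_{D\in\mathcal D_i,\ D\cap\Gamma_t\ne\varnothing}\ell(D)\,dt
\le CN^{-1/2}.
\]
For almost every $t$, the set $S\cap\Gamma_t$ has length zero and $g$
is absolutely continuous along $\Gamma_t$ near it. Then
$g(S\cap\Gamma_t)$ has length zero. The set $\Gamma_t\setminus D_0$ is
connected, and across each gap $D\cap\Gamma_t$ in it the value of $g$
changes by at most $\ell(D)$. So the chordal diameter of
$g(S\cap\Gamma_t)$ is at most the integrand above. Choose $t$ for which
this set lies in a spherical disc $\Delta$ of diameter at most
$CN^{-1/2}$.

The set $X=g(S(x,t))$ is open in $S'\cup\{\infty\}$, and its relative
boundary lies in $\Delta$. The connected set
$(S'\cup\{\infty\})\setminus\Delta$ therefore lies in $X$ or misses it.
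For large $N$ it cannot miss $X$, because $X$ contains $0$ and a point
of modulus one. Hence $\Delta$ contains $\infty$ and $S'\setminus X$.
This proves (a) when $N$ is large in terms of $R$.

(b) Let $z_0,z_1,z_2\in S(x,r/20)$ be distinct, and put
\[
\rho=|z_0-z_2|,\qquad t=|z_0-z_1|/\rho,\qquad d=|g(z_0)-g(z_2)|.
\]
By (a) and injectivity, $|g(z_0)-g(z_1)|\le d/R$ if $t\le1/M(R)$. For
general $t$, join $z_0$ to $z_1$ by a chain $w_0,\dots,w_j$ in
$S(x,r/2)$ with steps at most $\rho/(2M(1))$ and $j\le Ct+1$. Each
$w_i$ is at distance at least $\rho/2$ from $z_0$ or from $z_2$. Thus
(a) gives
\[
|g(w_{i+1})-g(w_i)|\le|g(w_i)-g(z_0)|+d.
\]
Hence $|g(z_1)-g(z_0)|\le2^{Ct+1}d$. The two bounds prove (b).
\end{proof}

The limit sets in the next lemma may have positive area, and may even
be the whole plane.

\begin{lemma}[Limits of local maps]\label{limits}
Let $S_n$ be similar copies of $S$, with $0,y_n\in S_n$. Let $u_n$ be a
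local self-map of $S_n$ defined on $S_n(0,R_n)$, where $R_n\to\infty$.
Suppose that $u_n(0)$ is bounded, and that $|y_n|$ and
$|u_n(y_n)-u_n(0)|$ stay in a compact subset of $(0,\infty)$. Then there
is a map $\Lambda(z)=\lambda z+\mu$ with $\lambda\ne0$ such that, along
a subsequence,
\[
\sup_{S_n(0,R)}|u_n-\Lambda|\to0\qquad\text{for every }R.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which $S_n$ converges locally in the
Hausdorff sense to a set $S_\infty$. Its complementary components are
relatively separated round discs, at most one of which is a half-plane.
By Lemma~\ref{distortion}(b), a further subsequence of $u_n$ converges
to a quasisymmetric map $G:S_\infty\to S_\infty$. It is onto by
Lemma~\ref{distortion}(a). Set $G(\infty)=\infty$ and extend $G$ to the
sphere by Proposition~\ref{quoted}(a).

Let $z_0$ be a density point of $S_\infty$ at which $G$ has an
invertible derivative $A$. Rescale at $z_0$ and $G(z_0)$, and take a
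diagonal sequence. This gives local maps $g_j$ between similar copies
of $S$ such that the source sets converge to $\CC$ and $g_j-A\to0$ on
their bounded parts. The holes that meet a fixed bounded set shrink to
points and are mapped onto holes. So $g_j\to A$ locally uniformly in
$\CC$, and $\det A>0$.

Let $0\le\chi\le1$ be smooth and compactly supported in the unit disc.
Suppose that $g_j$ maps a hole $D$ of radius $r$ onto $B(c',r')$.
Stokes' formula for $\chi\cdot(g_j-c')$ gives
\[
\Bigl|\int_D\chi\,\partial g_j\Bigr|
\le\pi rr'\bigl(1+r\|\partial\chi\|_\infty\bigr).
\]
The holes have full measure. Sum over those that meet the unit disc and
apply the Cauchy--Schwarz inequality. The result is
\[
\Bigl|\int\chi\,\partial g_j\Bigr|\le(1+o(1))\,\pi\sqrt{\det A}.
\]
The left side tends to $|\partial A|\int\chi$. Letting $\chi$ increase
to $1$ yields
$|\partial A|^2\le\det A=|\partial A|^2-|\bar\partial A|^2$. Thus
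$\bar\partial G=0$ almost everywhere on $S_\infty$.

If $S_\infty$ has positive area, we have also shown that $G$ preserves
orientation. Otherwise $S_\infty$ has a bounded hole. The orientation
of its boundary is preserved in the limit, so the same conclusion
holds. Now apply Proposition~\ref{quoted}(c).
\end{proof}

\section{Local propagation without porosity}

Call $p\in\K$ a \emph{porous point} if there is $c>0$ such that, for
every $0<r\le1$, the ball $B(p,r)$ contains two holes of diameter at
least $cr$. One such point gives information everywhere, at the scales
of the grid:
\begin{equation}\label{gridporous}
B(z,3s_j)\text{ contains two holes of diameter at least }cs_j/2
\qquad(z\in\K,\ j\ge0).
\end{equation}
Indeed, a hole in $B(p,s_j/2)$ has level greater than $j$, so it has a
copy in every retained $j$-cell. A retained $j$-cell containing $z$
meets another retained $j$-cell, and both lie in $B(z,3s_j)$.

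\begin{lemma}[Contractions]\label{contraction}
There is $\theta\in(0,1)$ such that, if a local self-map $\psi$ is
defined on $\K(x,r)$ and maps it into $B(x,\theta r)$, then $\psi^m(x)$
converges to a porous point.
\end{lemma}

\begin{proof}
All iterates are defined on $\K(x,r)$, so they are
$\eta$-quasisymmetric on $Y=\K(x,c_0r)$. We have $\diam Y\ge c_0r$. For
small $\theta$ it follows that $\psi(Y)\subset Y$ and
\[
c'\diam\psi^m(Y)\le\diam\psi^{m+1}(Y)\le\tfrac12\diam\psi^m(Y),
\]
with $c'>0$ independent of $m$. Fix two hole boundaries in $Y$. Their
images under $\psi^m$ are hole boundaries of diameter comparable to
$\diam\psi^m(Y)$. So the point to which the sets $\psi^m(Y)$ shrink is
porous.
\end{proof}

\begin{lemma}[The alternative]\label{alternative}
If $\K$ has no porous point, there is $L$ such that every local
self-map is $L$-Lipschitz on each side of a retained cell that lies in
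its domain.
\end{lemma}

\begin{proof}
Suppose that $g$ is not $L$-Lipschitz on such a side. Subdivide the
side. For every large $k$ we find a retained $k$-cell $C$ along it, with
adjacent vertices $y,y'$ such that $|g(y)-g(y')|>Ls_k$. Choose $x$ in
$C$ as in Lemma~\ref{cells}(c). For large $k$, the two parts of
Lemma~\ref{distortion} give
\[
g(\K(x,\theta\kappa_1s_k))\supset\K(g(x),cLs_k),
\]
where $c>0$ depends only on $\K$. Let $\tau$ translate $C$ onto a
retained $k$-cell containing $g(x)$. It is a local self-map on
$\intr C$. If $cL\ge2$, then $g^{-1}\tau$ maps $\K(x,\kappa_1s_k)$ into
$B(x,\theta\kappa_1s_k)$. Lemma~\ref{contraction} then gives a porous
point.
\end{proof}

For a local self-map $u$, put
\[
d(u;x,r)=\sup\{|u(z)-z|:\ z\in\K,\ |z-x|\le r\}.
\]

\begin{lemma}[Improvement of displacement]\label{gap}
For each $c\in(0,1)$ there are $\delta>0$ and $M>2$ with the following
property. Let $u$ be a local self-map defined on $\K(x,Mr)$, and assume
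one of these conditions:
\begin{enumerate}
\item $u$ fixes $x$ and a point of $\K$ at distance $r$ from $x$;
\item $d(u;x,r)\le\delta r$, and $B(x,r)$ contains two holes of
diameter at least $cr$;
\item for all $m\ge1$, the iterate $u^m$ is defined on $\K(x,Mr)$ and
$d(u^m;x,r)\le\delta r$.
\end{enumerate}
Then $d(u;x,2r)\le\delta r/2$.
\end{lemma}

\begin{proof}
Let $\eta_\beta$ be a distortion function of $\beta$. Fix
$\delta<c\min\{1,\kappa\}/4$ with $\eta_\beta(\delta)\le1/4$. If no $M$
works, there are counterexamples $(u_n,x_n,r_n)$ with $M=n$, and we may
assume that they all satisfy the same condition. Choose $y_n\in\K$ with
$|y_n-x_n|=r_n$, taking the given fixed point in case (a). Conjugate
$u_n$ by $\beta$ followed by the complex affine map that sends
$\beta(x_n),\beta(y_n)$ to $0,1$. Lemma~\ref{limits} gives a limit
$\Lambda(z)=\lambda z+\mu$. It suffices to show that $\Lambda=\id$,
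since then $d(u_n;x_n,2r_n)/r_n\to0$ along the subsequence.

In case (a), $\Lambda$ fixes $0$ and $1$.

In case (b), let $H$ be one of the two holes. The hole boundary
$u_n(\partial H)$ has diameter at least $cr_n/2$ and lies within
$\delta r_n$ of $\partial H$. By \eqref{U} it equals $\partial H$. So
$\Lambda$ preserves two disjoint discs and fixes their centers.

In case (c), every $\Lambda^m$ moves $0$ and $1$ by at most $1/4$. Then
$|\lambda^m-1|\le1/2$ for all $m$. This forces $\lambda=1$, and then
$\mu=0$.
\end{proof}

\begin{proposition}[Identity theorem]\label{identity}
Let $g_1,g_2$ be local maps from $\K$ to $\K'$ near a point $x$. If
they agree on a nondegenerate continuum in $\K$ that contains $x$, then
they agree on a neighborhood of $x$ in $\K$.
\end{proposition}

\begin{proof}
Put $u=g_2^{-1}g_1$. This map fixes $x$ and a point at each small
distance from $x$. Observe that
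\begin{equation}\label{step}
d(u;z,2r)\le\delta r/2\quad\Longrightarrow\quad
d(u;z',r)\le\delta r\ \text{ for all }z'\in\K\text{ with }|z'-z|\le r.
\end{equation}

Suppose first that $\K$ has a porous point. Take the constants of
Lemma~\ref{gap} that correspond to \eqref{gridporous}. Let $\gamma$ be a
path in $\K$ from $x$ to a point $y$, inside the domain of $u$. Let
$r=3s_j$ with $j$ large. Case (a) gives $d(u;x,r)\le\delta r$. Case (b)
and \eqref{step} carry this inequality along $\gamma$. Hence
$|u(y)-y|\le3\delta s_j$ for all large $j$, and $u(y)=y$.

Suppose next that there is no porous point, and take $L$ from
Lemma~\ref{alternative}. Choose $k$ so large that the domain of $u$
contains $B(x,(2L+2)s_k)$. Let $N$ be the union of the retained
$k$-cells that contain $x$. If such a cell $C$ lies in the domain of
$u^m$, then $u^m(\partial C)$ has length at most $4Ls_k$. Since $u^m$
fixes $x$, we get $u^m(C)\subset\overline B(x,2Ls_k)$, so $C$ lies in
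the domain of $u^{m+1}$. Thus $N$ lies in the domain of every iterate,
and all iterates are defined on one set $\K(x,r_1)$.

Let $\gamma$ be a path in this set from $x$ to $y$, and let $r$ be
small. Case (a) gives $\sup_md(u^m;x,r)\le\delta r$. Case (c) and
\eqref{step}, applied to each iterate, carry this inequality along
$\gamma$. Letting $r\to0$ gives $u(y)=y$.

In both cases local path connectedness completes the proof.
\end{proof}

Thus equality of two maps on an initial arc of a path in $\K$ continues
along the path for as long as both remain local maps.

\begin{lemma}[Discreteness at a porous point]\label{discrete}
If $p$ is porous, there are $\delta,M>0$ such that every local self-map
$u$ defined on $\K(p,Mr)$, with $r\le1$ and $d(u;p,r)\le\delta r$, is
the identity on $\K$ near $p$.
\end{lemma}

\begin{proof}
Take $c$ in Lemma~\ref{gap} small enough for both the porosity of $p$
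and \eqref{gridporous}. If $d(u;p,\rho)\le\delta\rho$ and $\rho\le r$,
then case (b) gives the same inequality for all radii in
$[\rho/2,\rho]$. So it holds for all $\rho\le r$, and in particular for
$\rho=3s_j$ with $j$ large. Propagate it along paths as in the
preceding proof.
\end{proof}

\section{Linearity on the sides}

A local map that sends an open interval of a floor into a floor induces
an increasing function of the abscissa. We denote this function by the
same letter. Let $\mathcal F$ be the family of functions obtained in
this way from local self-maps of $\K$. It is closed under inversion. By
\eqref{translate}, if $g,h\in\mathcal F$ and $t\in T$, then $h(g(x)+t)$
belongs locally to $\mathcal F$.

\begin{lemma}\label{flooralternative}
Either every member of $\mathcal F$ is a translation, or some floor
contains a porous point.
\end{lemma}

\begin{proof}
Let $\sigma$ be the infimum of $g'(x)$ over all $g\in\mathcal F$ and
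all points of differentiability.

Suppose that $\sigma>0$. An increasing function satisfies
$g(y)-g(x)\ge\int_x^yg'$. Applying this to $g$ and $g^{-1}$ shows that
all members of $\mathcal F$ are bi-Lipschitz. If one is not a
translation, then it or its inverse has derivative at most some
$\lambda<1$ on a set of positive measure. Any two sets of positive
measure overlap in positive measure after a suitable translation from
the dense group $T$. By the chain rule, for each $m$ some member of
$\mathcal F$ has derivative at most $\lambda^m$ on a set of positive
measure. This contradicts $\sigma>0$.

Suppose that $\sigma=0$. Put $N=2/\theta$, and choose $g$ and a floor
point $x$ with $g'(x)<1/\eta(N)$. By Lemma~\ref{distortion}(b),
$g(\K(x,Ns_k))\subset B(g(x),s_k)$ for large $k$. Translate $g(x)$ by a
vector of $s_k\Z^2$ to a point on the floor of $x$ within $s_k$ of $x$.
By \eqref{translate}, the composition $\psi$ is a local self-map. It
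sends $\K(x,Ns_k)$ into $B(x,\theta Ns_k)$, and the orbit of $x$ stays
in a compact part of the floor. Apply Lemma~\ref{contraction}.
\end{proof}

\begin{lemma}\label{selfaffine}
Every $g\in\mathcal F$ is affine.
\end{lemma}

\begin{proof}
We may assume that some floor contains a porous point $p$. Take
$\delta,M$ from Lemma~\ref{discrete}. Let $I$ be a compact interval in
the domain of $g$. The ambient map $g$ is quasisymmetric on a
neighborhood of $I$. Constants below may depend on $g$ and $I$. By the
\emph{slope} of an interval $J\subset I$ we mean $|g(J)|/|J|$.

By the intermediate value theorem, every interval contains one of half
the length with the same slope. Choose nested intervals $I_m\subset I$
of length $2^{-m}|I|$, all with the slope of $I$. The set
$I_m\setminus I_{m+1}$ contains an open interval $J_m$ of length
$|I_m|/4$. The intervals $J_m$ are disjoint. By quasisymmetry their
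slopes lie in a fixed range $[1/C,C]$. For large $k$, averaging and
continuity give an interval of length $s_k$ in $J_m$ with slope in
$[1/(2C),2C]$. Using quasisymmetry once more, we find a point
$q_m\in J_m\cap(p+s_k\Z^2)$ such that
\[
s_k/C'\le|g(q_m+s_k)-g(q_m)|\le C's_k,
\]
where $C'$ does not depend on $m$ or $k$.

Choose $b_m\in s_k\Z^2$ so that $g(q_m)-b_m$ lies on the floor of $p$,
within $s_k$ of $p$. Set
\[
G_m(z)=g(z+q_m-p)-b_m.
\]
By \eqref{translate} and quasisymmetry, there is a fixed
$\varepsilon>0$ such that $G_m$ is a local self-map on
$B(p,\varepsilon s_k)$ when $k$ is large. In the coordinate
$(z-p)/s_k$, these maps lie in one compact family of quasisymmetric
embeddings of a disc. Put $r=\varepsilon s_k/(2M)$. By compactness there
is $N$, independent of $m$ and $k$, such that any $N$ of the maps
include two, $G_i$ and $G_j$, for which $u=G_j^{-1}G_i$ is defined on
$\K(p,Mr)$ and $d(u;p,r)\le\delta r$. Lemma~\ref{discrete} gives
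$G_i=G_j$ on $\K$ near $p$.

Apply this to the indices $m+1,\dots,m+N$, with one large $k$. We obtain
$a,b\in T$ with $0<|a|\le|I_m|$ such that
\begin{equation}\label{increment}
g(x+a)=g(x)+b
\end{equation}
for $x$ near $q_i$. As $m\to\infty$, both $a$ and $b$ tend to zero. For
large $m$, the two sides of \eqref{increment} are therefore local maps
near every point of $I$. Proposition~\ref{identity} extends the
identity to all of $I$. By monotonicity, $g$ is then within $|b|$ of an
affine function on $I$. Let $m\to\infty$.
\end{proof}

\begin{proposition}\label{sides}
If a local map $f$ from $\K$ to $\K'$ sends an open segment of a side
of a hole into a side of a hole, then it is affine on that segment.
\end{proposition}

\begin{proof}
Rotate the two carpets so that both sides are floors, and write
$h=f^{-1}$ for the inverse function. For small $t\in T'$, the function
$f^{-1}\tau_tf$ is affine by Lemma~\ref{selfaffine}. By continuity this
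holds for all small real $t$. So, locally,
\[
h(y+t)=a(t)h(y)+b(t),
\]
where $a,b$ are continuous and $a(0)=1$. Integrating in $t$ shows that
$h$ is smooth, and then $a,b$ are smooth. Differentiating at $t=0$
gives $h'=\lambda h+\mu$. Thus $h$ is locally affine or of the form
$Ae^{\lambda y}+B$ with $A\lambda\ne0$. Exchanging the carpets gives the
same alternative for $f$. The inverse of such an exponential has
neither form, so $f$ is affine.
\end{proof}

\section{Corners and the boundary of a hole}

At a point $v$ on the boundary of a hole, the \emph{angle} is the angle
of the complement of that hole. It is $\pi/2$, $\pi$ or $3\pi/2$. The
\emph{normal} of a side is the unit normal $\nu\in\{\pm1,\pm i\}$ that
points out of the hole.

Let $A$ be a diagonal or antidiagonal real matrix with positive
determinant. We say that $A$ is \emph{realized for $\nu$} if there are
a point $w\in T^2$ in an open side with normal $\nu$ and a local map
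$\varphi$ near $w$ such that $\varphi(w)\in(T')^2$ and
\[
\varphi(w+\xi)=\varphi(w)+A\xi
\qquad\text{for all small }\xi\in i\nu\R\cup\nu[0,\infty).
\]
Then $\varphi(w)$ lies in an open side with normal $A\nu/|A\nu|$.
Realizations can be inverted. By \eqref{translate}, they can be composed
when the normals match.

\begin{lemma}[Corners]\label{corners}
A local map $f$ preserves angles. On the two sides at a corner $v$ it
has the form $f(v+\xi)=f(v)+A_v\xi$ for small $\xi$, and $A_v$ is
realized for the normals of both sides.
\end{lemma}

\begin{proof}
Let $v$ be any point of a hole boundary in the domain of $f$, and put
$v'=f(v)$. Let $\alpha,\alpha'$ be the angles at these points. Orient
the boundaries with the carpet on the left, and rotate the carpets so
that the boundaries leave $v$ and $v'$ along floors. By
Proposition~\ref{sides}, there is $a>0$ with $f(v+x)=v'+ax$ for small
$x\ge0$. Choose small positive $t\in T$ and $t'\in T'$, and set
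\[
\varphi=f\,\tau_{-t}\,f^{-1}\,\tau_{t'}\,f,\qquad
f_1(z)=\varphi(z+t)-t'.
\]
By \eqref{translate}, $\varphi$ is a local map near $v+t$. Direct
computation gives $f_1(v+x)=v'+ax$ for small real $x$ of either sign.
In particular, $f_1$ sends nearby points above the horizontal line
through $v$ to points above the horizontal line through $v'$.

For large $k$, let $P$ be the rectangle formed by the one or two
$k$-cells that contain $v$ and lie in the sector
$0\le\arg(z-v)\le\min\{\alpha,\pi\}$. These cells are retained. We claim
that
\begin{equation}\label{half}
f=f_1\quad\text{on }\K\cap P.
\end{equation}
Let $Z$ be the union of $\K\cap\intr P$ and the open part of the bottom
side of $P$ to the right of $v$. By Lemma~\ref{cells}(a), $Z$ is
connected and dense in $\K\cap P$. It is open in $\K$, hence path
connected. By Lemma~\ref{cells}(b), $\tau_t$ is a local self-map near
each point of $Z$.

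Suppose that $z\in Z$ and $f(z)=f_1(z)$. The argument of $f(z)-v'$ is
less than $\alpha'$, because $z$ is not on the incoming side. It lies in
$[0,\pi)$ by the property of $f_1$ noted above. Hence $\tau_{t'}$ is a
local self-map of $\K'$ near $f(z)$, and $f_1$ is a local map near $z$.
Proposition~\ref{identity} now continues the equality $f=f_1$ from the
floor along every path in $Z$. This proves \eqref{half}.

If $\alpha=\pi/2$, then \eqref{half} places the incoming side at $v'$
above the floor, so $\alpha'=\pi/2$. If $\alpha=\pi$, it places that
side on the horizontal line, so $\alpha'=\pi$. The same reasoning for
$f^{-1}$ shows that $\alpha=\alpha'$ in all cases.

Now let $v$ be a corner. On the incoming side we have $f(v+iy)=v'+iby$
with $b>0$. If $\alpha=\pi/2$, this covers small $y\ge0$. If
$\alpha=3\pi/2$, then \eqref{half} shows that the affine formula on the
outgoing side continues past $v$. Reflecting both carpets exchanges the
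incoming and outgoing sides. So the formula on the incoming side also
continues past $v$, and again it holds for small $y\ge0$.

Corners are grid points. By \eqref{half}, the map $\varphi$ at $w=v+t$
therefore realizes $A_v=\operatorname{diag}(a,b)$ for the normal of the
outgoing side. Reflection gives the same for the incoming side.
\end{proof}

\begin{proposition}\label{holes}
Let $f$ be a local map from $\K$ to $\K'$. If the closure of a hole $H$
lies in its domain, then $f|_{\partial H}$ is the restriction of an
affine map, with linear part $A_H$, say. There is a positive diagonal
matrix $E$ such that $EA_{H_0}^{-1}A_HE^{-1}$ is complex linear for any
two such holes $H_0,H$.
\end{proposition}

\begin{proof}
Suppose that a positive diagonal matrix $B$ is realized by a local
self-map. After a translation, this map fixes $w$. Its $m$th iterate is
$\eta$-quasisymmetric near $w$ by Lemma~\ref{distortion}(b). It acts as
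$B^m$ on two perpendicular segments of $\K$ that start at $w$. Since
$m$ is arbitrary, $B$ is scalar.

By Lemma~\ref{corners} and Proposition~\ref{sides}, $f$ maps each side
of $H$ affinely onto a side. Let $v_1,v_2$ be the ends of one side. The
matrix $A_{v_2}^{-1}A_{v_1}$ is positive diagonal, is realized by a
self-map, and fixes the direction vector of the side. So it is the
identity. Hence all the matrices $A_v$ on $\partial H$ equal one matrix
$A_H$. All four normals occur on $\partial H$, so $A_H$ is realized for
each of them.

The matrices realized by local self-maps of $\K$ for all four normals
form a group $\mathcal G$, which contains $A_{H_0}^{-1}A_H$. A diagonal
element of $\mathcal G$ has positive determinant and a scalar square,
so it is scalar. Any two antidiagonal elements are therefore
proportional. If there are none, take $E=I$. Otherwise choose $E$ so
that conjugation gives their two entries the same absolute value.
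\end{proof}

\section{Local and global rigidity}

\begin{theorem}\label{local}
Let $K,K'$ be grid carpets of area zero that satisfy \eqref{U}. Every
local map $f:W\to\CC$ from $\K$ to $\K'$ agrees with a real affine map
on each component of $W\cap\K$.
\end{theorem}

\begin{proof}
Let $x\in W\cap\K$. Choose a small disc $B$ centered at $x$. If $x$ lies
on the boundary of a hole $H_*$, put $\Omega=B\setminus\overline{H_*}$,
which is a sector. Otherwise put $\Omega=B$. If $B$ is small enough, all
holes that meet $\Omega$ lie in one compact subset of $W$.

In each of these holes $H$, replace $f$ by the affine map of
Proposition~\ref{holes}. Call the result $F$. The functions
$(F-f)\mathbf 1_H$ are continuous and belong to $W^{1,2}(\CC)$, and
their suprema tend to zero. Their energies are summable, because
\[
\int_H\bigl(|DF|^2+|Df|^2\bigr)\le C\operatorname{area}f(H).
\]
So $F$ is continuous and lies in $W^{1,2}(\Omega)$.

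Fix one of the holes, $H_0$. The derivative of $EA_{H_0}^{-1}FE^{-1}$ is
complex linear almost everywhere on $E(\Omega)$, since $\K$ has area
zero. By Weyl's lemma this map is holomorphic. It is affine on a
nonempty open subset, hence on all of $E(\Omega)$. By continuity, $f$ is
affine on $\K\cap B$.

Every nonempty open subset of $\K$ contains three noncollinear points.
The affine map is therefore the same throughout each component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in\QS(K,K')$, where now $K'$ is an arbitrary grid carpet. Extend
$f$ to a quasiconformal homeomorphism $F$ of the sphere by
Proposition~\ref{quoted}(a). Then $K'$ has area zero, and it satisfies
\eqref{U} by quasisymmetric invariance. After composing with a
reflection of $Q$, we may assume that $F$ preserves orientation.

On $W=U\cap F^{-1}(U)$, the map $F$ is a local map from $\K$ to $\K'$.
The set $W\cap\K=K\setminus(O\cup f^{-1}(O))$ is connected and dense in
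$K$. By Theorem~\ref{local}, $f$ is the restriction of an affine map.
Both carpets have convex hull $Q$, so this affine map preserves $Q$ and
belongs to $D_4$. The reverse inclusion is immediate.
\end{proof}

\section{Flexible carpets of positive area}

We now prove Theorem~\ref{flexible}. For a large integer $q$, put
\[
a_{-1}=a_0=1,\qquad a_m=3^{-10^mq}\quad(m\ge1).
\]
Let $n_k=a_{2k-3}/a_{2k-1}$ and $n_k'=a_{2k-2}/a_{2k}$. Write
$X_m=S_{\mathbf n}$ for odd $m$ and $X_m=S_{\mathbf n'}$ for even $m$.
For $m\ge-1$, \emph{family $m$} consists of the holes of $X_m$ with side
$a_{m+2}$. They are centered in the retained cells of side $a_m$. Both
carpets have positive area. They satisfy \eqref{U} by the proof of
Corollary~\ref{cor}, and their largest holes have different sizes.

At step $m$ we will match every unmatched hole of family $m$ with a hole
of the much denser family $m+1$. For a diffeomorphism $F$, write
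$\ell_F$ for the smaller singular value of $DF$, and put
$\nu_F=|D^2F|/|DF|$.

\subsection{Two elementary modifications}

\emph{Radial maps.} Let $N$ be a constant, to be fixed shortly. For step
$m$, put $b=a_{m+2}$ and $\lambda=a_{m+3}/a_{m+2}=b^9$. We use maps
$z\mapsto e^{\varphi(\log|z|)}z$, where $\varphi$ is smooth and
nondecreasing, and
\begin{itemize}[itemsep=1pt]
\item $e^\varphi=\lambda$ for $|z|\le3b/4$;
\item $\varphi$ rises by $\log N$ on $3b/4\le|z|\le7b/8$, following one
fixed profile;
\item $\varphi'\le20$ and $|\varphi''|\le1$ for $|z|\ge7b/8$.
\end{itemize}
Such a map takes the centered square of side $a_{m+2}$ onto the one of
side $a_{m+3}$. Its singular values are $e^\varphi$ and
$(1+\varphi')e^\varphi$. For $|z|\ge7b/8$ it has dilatation at most
$21$, and it satisfies $\ell\ge N\lambda$ and $\nu\le C_0/|z|$ with an
absolute constant $C_0$. Its \emph{core} is the disc on which
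$e^\varphi<b$. For large $q$ we have $N\lambda<b$, so
$e^\varphi\le2^{20}b$ on the concentric double of the core.

\emph{Cutting off.} Let $F$ have dilatation at most $H$ on $B(x,2r)$.
Put $A=DF(x)$ and $d=\sqrt{\det A}$, and let $|y-F(x)|\le h$. Suppose
that
\begin{equation}\label{error}
\omega:=r\sup_{B(x,2r)}\nu_F+\frac{h}{dr}
\end{equation}
is small in terms of $H$. By Taylor's formula, $F(B(x,r))$ contains
$B(F(x),10h)$. A smooth cutoff gives a map equal to $F$ outside
$B(x,2r)$ and to $y+A(z-x)$ on $B(x,r)$. On $B(x,2r)$, its derivative is
within $C(H)\omega d$ of $A$, and it has $\nu\le C(H)/r$.

Choose $\varepsilon<1/16$, and then $N$, so that
$\omega_0=2C_0\varepsilon+2/(N\varepsilon)$ is small in this sense for
$H=21$, and the resulting map has dilatation at most $42$. Let
$H_0\ge42$ bound the dilatation of all the radial maps. From now on,
constants may depend on these choices, but not on $m$ or $q$. We choose
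$q$ last.

\subsection{The induction}

Before step $m\ge1$ we have a diffeomorphism $F=F_m$ of the plane, equal
to the identity outside $Q$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ maps finitely many designated holes of $X_m$ onto holes of
$X_{m+1}$. These \emph{matched} holes, taken from both carpets, make up
all families below $m$ and a proper subset of family $m$.
\item The dilatation is at most
$H_0+\sum_{1\le j<m}C/\log(1/a_j)\le2H_0$. For both $F$ and $F^{-1}$,
the value of $\nu$ is at most $C_1$ divided by the distance to the
centers of the matched holes on that side.
\item We have $\ell_F\ge a_{m+1}$ everywhere, and $\ell_F\ge a_m^2$ off
the cores of step $m-2$. We have $\ell_{F^{-1}}\ge a_{m+2}$ everywhere,
and $\ell_{F^{-1}}\ge a_{m+1}$ off the cores of step $m-1$.
\item On the doubled cores of steps $m-2$ and $m-1$, the maps $F$ and
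$F^{-1}$, respectively, are still the radial maps inserted at those
steps.
\end{enumerate}

Let $F_1$ be a radial map for step $-1$, centered at the center of $Q$,
with $\varphi=0$ for $|z|\ge1/4$. It exists because $\varphi$ must rise
by at most $9\log(1/a_1)$ over an interval of length at least
$\log(1/(4a_1))$. It matches the two first holes. Step $0$ is empty, and
(i)--(iv) hold for $m=1$.

For step $m$, put $a=a_m$, and let $x$ be the center of an unmatched
hole of family $m$. The discs $B(x,a/4)$ are pairwise disjoint. They
miss the closed matched holes and lie at distance at least $a/4$ from
their centers. They also miss the images under $F^{-1}$ of the doubled
cores of step $m-1$, since those images lie within $2^{20}a_{m+1}$ of
matched centers. By (iii), the number $d=\sqrt{\det DF(x)}$ satisfies
\[
a^{10}\le d\le a^{-10}.
\]
We take $h=2a_{m+1}$ in \eqref{error} and choose $r$ as follows.

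If $x$ lies in a core of step $m-2$, take $r=\varepsilon a$. That core
is centered in a hole of side $a$, at distance at least $a$ from $x$.
By (iv), $F$ has dilatation at most $21$ and $\nu_F\le2C_0/a$ on
$B(x,2r)$, and $d\ge Na_{m+1}/a$. Hence $\omega\le\omega_0$.

Otherwise take $r=a^2$. Then $d\ge a^2$ by (iii), and (ii) gives
$\omega\le Ca$.

In both cases $F(B(x,r))$ contains $B(F(x),20a_{m+1})$. This ball lies
in $Q$ and misses all holes of $X_{m+1}$ in families below $m+1$. So at
least two holes of family $m+1$ have centers within $h$ of $F(x)$.
Choose one such center $y$ and apply the cutoff. Then, on $B(x,r)$,
replace $y+A(z-x)$ by
\[
y+e^{\varphi(t)}P(t)(z-x),\qquad t=\log|z-x|.
\]
Here $P(t)$ is a smooth path in $SL_2(\R)$, equal to $I$ for
$|z-x|\le a^3$ and to $A/d$ for $|z-x|\ge a^2$. By the polar
decomposition we can arrange that $P(t)$ has dilatation at most that of
$A$, and that $|P'|+|P''|\le C/\log(1/a)$. The function $\varphi$ is a
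radial profile for step $m$, with $e^\varphi=d$ for $|z-x|\ge a^3$. It
exists because
\[
\log N\le\log(d/\lambda)\le910\log(1/a),\qquad
\log(a^3/b)=97\log(1/a).
\]

Do this at every $x$, and call the result $\widetilde F$. It is a local
diffeomorphism equal to the identity outside $Q$, hence a
diffeomorphism. It maps the hole at $x$ onto the hole at $y$ and keeps
all earlier matches. Put $F_{m+1}=\widetilde F^{-1}$. The sets
$F(B(x,r))$ are disjoint, so the candidates for $y$ that were not chosen
remain unmatched. This proves (i).

In the radial part the dilatation is at most $H_0$. Where $P$ varies, it
exceeds that of $A$ by at most $C/\log(1/a)$. In the cutoff annulus it
is at most $42$ in the first case, and exceeds that of $A$ by at most
$Ca$ in the second. Throughout $B(x,2r)$ we have
$\nu_{\widetilde F}\le C/|z-x|$, and $|\widetilde F(z)-y|$ is comparable
to $|D\widetilde F(z)||z-x|$. Hence
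$\nu_{\widetilde F^{-1}}(w)\le C/|w-y|$ on the image. The constants in
these bounds for $\nu$ do not involve $C_1$, so we may take $C_1$ larger
than them. This proves (ii).

On $B(x,2r)$ we have $|D\widetilde F|\le Cd\le a_{m+1}^{-2}$. We also
have $\ell_{\widetilde F}\ge\lambda\ge a_{m+3}$ there, and
$\ell_{\widetilde F}\ge a_{m+2}$ off the new core. With the old bounds
elsewhere, this proves (iii). The doubled new cores lie in the radial
parts, because $2^{20}b<d$. The doubled cores of step $m-1$ were not
touched. This proves (iv).

\subsection{The limit maps}

The maps $F_m$ with $m$ odd are $2H_0$-quasiconformal and equal to the
identity outside $Q$. A subsequence converges to a quasiconformal,
hence quasisymmetric, homeomorphism of the plane. Every hole of either
carpet is matched at some step, and the map is never changed on it
afterwards. So the limit maps the holes of $S_{\mathbf n}$ bijectively
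onto those of $S_{\mathbf n'}$. It therefore maps $S_{\mathbf n}$ onto
$S_{\mathbf n'}$.

At every step there is an unmatched hole with at least two possible
partners. Different choices give different images of its boundary.
Hence there are continuum many limit maps. Composing them with the
inverse of one of them gives continuum many quasisymmetric self-maps.
This proves Theorem~\ref{flexible}.\qed

\section{Scope of the results}

Theorem~\ref{flexible} shows that the area hypothesis cannot be removed
from Theorem~\ref{main} or Corollary~\ref{cor}. It does not say that
every grid carpet of positive area is flexible. We have not determined
which sequences with $\sum_kn_k^{-2}<\infty$ give rigid carpets
$S_{\mathbf n}$.

Condition \eqref{U} is automatic when the holes of the patterns have a
bounded number of cells. For general patterns we use it in the
extension theorem, the round uniformization and the distortion
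estimates. We do not know whether area zero alone implies rigidity.
Patterns with touching holes or with deleted boundary cells are not
treated here.

\end{document}
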